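\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{com}{Comment}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\n}{\mathfrak n}
\newcommand{\Uas}{U_{\mathrm{as}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{frontmatter}
\title{Uniform asymptotics of step-like conservative solutions for the Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the long-time asymptotics of step-like solutions of the Camassa--Holm equation, uniformly on the whole line and with explicit phases. The initial datum needs only $H^1$ regularity and a finite first moment. Its momentum may change sign, so the solution may break and may carry infinitely many cuspons.

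The solution splits into solitary waves and either a one-phase dispersive shock wave or a rarefaction wave. One formula describes the shock wave from its trailing edge to its first crest. For this formula the first moment cannot be replaced by a lower one.
\end{abstract}

\begin{keyword}
Camassa--Holm equation \sep step-like initial data \sep conservative solutions \sep $g$-function \sep asymptotic solitons
\end{keyword}
\end{frontmatter}

\section{Introduction}

This paper concerns real solutions of the Camassa--Holm (CH) equation
\begin{equation}\label{CH}
u_t-u_{txx}+2\omega u_x+3uu_x=2u_xu_{xx}+uu_{xxx},\qquad u(x,0)=u_0(x),
\end{equation}
whose initial datum is a step:
\begin{equation}\label{step}
u_0(-\infty)=c\neq0,\qquad u_0(+\infty)=0,\qquad \omega(c+\omega)>0 .
\end{equation}

The CH equation is an integrable model of shallow water waves \cite{CH}. Its long-time behavior for decaying data was found in \cite{BKST} by the nonlinear steepest descent method \cite{DZ}. Step-like problems were first treated for the KdV equation: Gurevich and Pitaevskii \cite{GP} described the dispersive shock wave, and Khruslov \cite{Kh} found the train of solitons at its front. Riemann--Hilbert proofs for KdV are given in \cite{EGKT,EPT}.

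The closest earlier work is Minakov's paper \cite{M16}, which builds on \cite{M15}. It treats \eqref{CH} for $c,\omega>0$ and obtains constant, elliptic, genus-two and soliton asymptotics inside five sectors. Conical neighborhoods of the rays between the sectors are left out. The corresponding Whitham equations were solved in \cite{GPT}. Sectorial results of the same kind were recently obtained for a CH soliton gas \cite{YGJ} and for the two-component modified CH system \cite{KST}. Our aim is to cover the whole line and to remove the restrictions on the data made in \cite{M16}.

\medskip\noindent\textbf{Assumption 1.} \emph{The function $u_0$ is locally absolutely continuous, and}
\begin{equation}\label{moment}
\int_\R(1+|x|)\big(|u_0(x)-c\one_{x<0}|+u_0'(x)^2\big)\,dx<\infty .
\end{equation}

\begin{com}
Put $m_0=u_0-u_0''$. Four assumptions are made in \cite{M16}: $m_0+\omega>0$; $m_0\le c$; exponential decay of $m_0-c\one_{x<0}$, $m_0'$ and $m_0''$; and existence of a global classical solution. We need none of them. By a solution we mean the global conservative solution of Grunert, Holden and Raynaud \cite{GHR}.
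\end{com}

\begin{com}\label{com:norm}
The function $U(x,t)=\omega+u(x-\omega t,t)$ solves \eqref{CH} with $\omega=0$, and so do $-U(-x,t)$ and $U(-x,-t)$. We may therefore assume that
\[
U(-\infty,t)=a,\qquad U(+\infty,t)=b,\qquad a>b>0,
\]
provided that we study both limits $t\to\pm\infty$. The setting of \cite{M16} is $a=c+\omega$, $b=\omega$, $t\to+\infty$.
\end{com}

\medskip\noindent\textbf{$\bullet$ Main result.}
In Section \ref{sec:profile} we write down a function $\Uas$ in terms of the scattering data of $u_0$. Theorem \ref{main} states that
\begin{equation}\label{claim}
\lim_{t\to\pm\infty}\ \sup_{x\in\R}\,|U(x,t)-\Uas(x,t)|=0 .
\end{equation}
To describe $\Uas$, put $\zeta=x/t$, $r_*=\max(b,a/4)$ and
\[
\zeta_-=a-2r_*+4r_*^2/a,\qquad \zeta_+=2a+b,\qquad \varkappa=\sqrt{1-b/a}.
\]
Each eigenvalue contributes one solitary wave. There are finitely many smooth solitons and at most countably many cuspons, and a cuspon may travel inside the shock wave. Apart from these waves, $\Uas$ is as follows.

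For $t>0$ it equals $a$ if $\zeta\le\zeta_-$ and $b$ if $\zeta\ge\zeta_+$. For all $\zeta\in(\zeta_-,\zeta_+)$,
\begin{gather}
\Uas=\mathcal U\big(Vt-x+\Delta(\zeta)+S(N)/\varkappa\big),\nonumber\\
S(N)=\log\frac{\Gamma(N+\frac14)\,\Gamma(N+\frac34)}{2\pi(N/\e)^{2N}} .\label{S}
\end{gather}
Here $\mathcal U$ is a periodic travelling wave whose parameters depend on $\zeta$. It has speed $V$ and period $L$, and $N=(Vt-x)/L$. The shift $\Delta$ is the integral \eqref{X}. The term $S(N)$ matters only at the leading edge. In particular, the genus-two sector of \cite{M16} also carries a one-phase wave; the analogous fact for the modified KdV equation is due to Grava and Minakov \cite{GM}.

For $t<0$ we get a rarefaction wave: $\Uas$ is the point of $[b,a]$ nearest to $x/(3t)$.

We claim no rate in \eqref{claim}. Thus the error bounds that \cite{M16} gives inside its sectors, under its stronger assumptions, are not superseded. The case $\omega(c+\omega)\le0$ is not treated.

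The proof uses the $g$-functions of \cite{M16}, written in another variable. Contour deformations are replaced by an a priori bound and a passage to weak limits. Several ingredients have known sources. Normal families were used for the dispersionless CH equation in \cite{ET}. The positivity in Lemma \ref{lem:zero} is the one behind the trace formulas of \cite{KS,EK}. Lemma \ref{lem:T} is a discretization of the kind used in \cite{To}, and the limit problem is of the Szeg\H o--Widom type \cite{Wi}. The use of Laguerre polynomials at a leading edge comes from Bertola and Minakov \cite{BM}.

Section 2 contains the spectral theory. Section 3 constructs the phase functions and $\Uas$. Section 4 proves \eqref{claim} away from the leading edge, and Section 5 treats the leading edge.

\section{Preliminaries}

Values on $\R$ are limits from the upper half-plane $\C_+$. We call a family of analytic functions \emph{tempered} if it is bounded by $C|\Im z|^{-C}$, and we use two standard facts.

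First, a tempered family that is analytic across a real interval is locally bounded there, and a tempered function in a punctured disc has at most a pole. This follows from the maximum principle after multiplication by a polynomial that vanishes where the boundary meets $\R$.

Second, if a tempered family converges locally uniformly above an interval, then its boundary values converge as distributions. If the limit distribution lies in $L^2$, it equals the nontangential limit a.e.

\subsection{Lax pair, Jost solutions, spectral functions}

By \cite[Section 3]{GHR} and reflection in time, the conservative solution is described for all $t\in\R$ by functions $q,U,h,P,Q$ of a label $\alpha$ and of $t$. Here $x=q(\alpha,t)$, and $U$ is the value of the solution at this point. We have $q_\alpha\ge0$, $h\ge0$, $q_\alpha h=U_\alpha^2$, and
\begin{gather*}
q_t=U,\qquad U_t=-Q,\qquad h_t=2(U^2-P)U_\alpha,\\
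P_\alpha=Qq_\alpha,\qquad Q_\alpha=-h/2-(U^2-P)q_\alpha .
\end{gather*}
The first two equations may be differentiated in $\alpha$. For bounded $t$, the functions $q-\alpha$, $U$, $P$, $Q$, $q_\alpha$, $U_\alpha$, $h$ are bounded. At $t=0$ we have $h=U_x^2q_\alpha$, and $x$ can be used in place of $\alpha$.

Substitution shows that these equations make the following system for $\Psi=(\varphi,\psi)^T$ compatible (cf.\ \cite{EG}):
\begin{equation}\label{lax}
\begin{aligned}
\Psi_\alpha&=\begin{pmatrix}\frac{U_\alpha}{4z}&q_\alpha\\[1mm]
q_\alpha\big(\frac14-\frac U{4z}\big)-\frac h{16z^2}&-\frac{U_\alpha}{4z}\end{pmatrix}\Psi,\\
\Psi_t&=\begin{pmatrix}0&-2z\\ \frac{P-U^2}{4z}+\frac{U-z}2&0\end{pmatrix}\Psi .
\end{aligned}
\end{equation}
In the variable $x$ the first equation reads $z(\varphi-4\varphi_{xx})=(U-U_{xx})\varphi$ at $t=0$. The parameter $k$ of \cite{M16} is related to ours by $z=\omega/(4k^2+1)$.

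Let $\kappa_r(z)=\frac12\sqrt{1-r/z}$, with $\Re\kappa_r>0$ off $[0,r]$. For $s>0$ put $k_r(s)=\Im\kappa_r(s)$. This is positive on $(0,r)$ and zero for $s\ge r$.

\begin{lem}\label{lem:jost}
System \eqref{lax} has solutions $\Psi_\pm$ such that, at $t=0$,
\[
\e^{\kappa_bx}\Psi_+\to(1,-\kappa_b)^T\ \ (x\to+\infty),\qquad
\e^{-\kappa_ax}\Psi_-\to(1,\kappa_a)^T\ \ (x\to-\infty).
\]
They are analytic off $[0,b]$ and $[0,a]$ respectively, real on the rest of $\R$, and continuous up to $\R\setminus\{0\}$. The Wronskian $W=\varphi_+\psi_--\varphi_-\psi_+$ depends only on $z$, equals $1$ at $\infty$, and has no zeros on $(0,a)$. For $\nu=\frac12$ or $\nu=-\frac12$,
\begin{equation}\label{thr}
W(z)=W_0\,\kappa_a^{1/2-\nu}(1+o(1)),\qquad z\to a,\qquad W_0\ne0 .
\end{equation}
There are continuous functions $c_\pm(s)$, with $c_-=1$ on $(b,a)$, such that
\begin{equation}\label{scat}
\begin{aligned}
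\overline{\varphi_+}&=c_+\varphi_++2ik_b\,\varphi_-/W&&\text{on }(0,b),\\
\overline{\varphi_-/W}&=c_-\varphi_-/W+2ik_a\,\varphi_+/|W|^2&&\text{on }(0,a).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Let $t=0$, and take $r=b$ for $\Psi_+$ and $r=a$ for $\Psi_-$. Substitute $\varphi=\e^{(U-r)/4z}\tilde\varphi$ and $\psi=\e^{-(U-r)/4z}\tilde\psi$. Then
\[
\tilde\varphi'=(1+p_1)\tilde\psi,\qquad\tilde\psi'=(\kappa_r^2+p_2)\tilde\varphi .
\]
The $p_j$ are analytic in $z\ne0$, vanish at $z=\infty$, and are $O(|U-r|+U_x^2)$ locally uniformly in $z$. By \eqref{moment}, the usual Volterra iteration converges, also at $\kappa_r=0$. The $t$-equation extends the solutions to all times.

The coefficients of \eqref{lax} are traceless, and real for real $z$. Hence $W$ is constant in $(\alpha,t)$, and on $(0,a)$
\begin{equation}\label{flux}
\Im(\psi_+\overline{\varphi_+})=-k_b,\qquad \Im(\psi_-\overline{\varphi_-})=k_a .
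\end{equation}
So $\Psi_\pm$ are independent there. Expanding $\overline{\Psi_\pm}$ in this basis gives \eqref{scat}.

If $W(a)\ne0$, then \eqref{thr} holds with $\nu=\frac12$. Suppose $W(a)=0$ (cf.\ \cite{Kl}), and write $\kappa=\kappa_a(z)$. The Volterra equation shows that $\tilde\Psi_-$ is bounded for $x\le0$. It also gives $\e^{-\kappa x}\tilde\Psi_-=(1+o(1),\,\kappa+o(1/|x|))^T$ as $x\to-\infty$, uniformly for $z$ near $a$.

Let $D(x)$ be the Wronskian of $\tilde\Psi_-(x;a)$ and $\tilde\Psi_-(x;z)$. For fixed small $\varepsilon$ and $z\to a$,
\[
D(-\varepsilon/|\kappa|)=\kappa(1+O(\varepsilon)+o(1)),\qquad |D'|\le C|\kappa|^2(1+|U-a|+U_x^2).
\]
Hence $D(0)=\kappa(1+o(1))$. Up to $O(\kappa^2)$, the vector $\Psi_+(0;z)$ is a fixed nonzero multiple of $\Psi_-(0;a)$. So \eqref{thr} holds with $\nu=-\frac12$.
\end{proof}

Define on $(0,a)$ the positive continuous function
\begin{equation}\label{rho}
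\rho(s)=\frac{k_a(s)}{\pi s|W(s)|^2};\qquad \rho(s)=\rho_0(a-s)^\nu(1+o(1))\quad\text{as }s\to a,
\end{equation}
where $\rho_0>0$. The solution is recovered from $G=\varphi_+\varphi_-/(zW)$.

\begin{lem}\label{lem:green}
The functions $\varphi_\pm$ and $W$ have no zeros in $\C_+$, and $m_\pm=\mp2z\psi_\pm/\varphi_\pm$ map $\C_+$ into itself. At infinity,
\begin{equation}\label{inf}
\log\varphi_\pm=\pm(tz-x/2)+O(1/z).
\end{equation}
The zeros $\lambda_j$ of $W$ off $[0,a]$ are real and simple, and they can accumulate only at $0$. There is a probability measure $\mu$ on $[0,a]\cup\{\lambda_j\}$ such that
\begin{equation}\label{G}
G(z)=\int\frac{d\mu(s)}{z-s},\qquad U(x,t)=2\int s\,d\mu(s),
\end{equation}
\begin{equation}\label{dens}
\mu'(s)=\frac{k_a|\varphi_+|^2+k_b|\varphi_-|^2}{\pi s|W|^2},\qquad 0<s<a .
\end{equation}
\end{lem}

\begin{proof}
For $z\in\C_+$ the solution $\Psi_\pm$ decays as $\alpha\to\pm\infty$ at all times, because the $t$-equation has bounded coefficients. With $f=\varphi/(4z)$,
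\[
\partial_\alpha\Im(z\psi\bar\varphi)=\Im z\,\Big(\tfrac14q_\alpha|\varphi|^2+h|f|^2+2U_\alpha\Re(\psi\bar f)+q_\alpha|\psi|^2\Big).
\]
The bracket is nonnegative, and $\Psi_\alpha=0$ wherever it vanishes. Integration from $\pm\infty$ gives $\varphi_\pm\neq0$ and $\Im m_\pm>0$. Thus $W\ne0$, and $G=2/(m_++m_-)$ has negative imaginary part.

For large $|z|$, the Riccati equation for $\psi/\varphi=-\frac12+v$ is solved by
\[
v(\alpha)=\int_\alpha^\infty\e^{q(\alpha)-q(\alpha')}\Big[q_\alpha\Big(v^2+\frac U{4z}\Big)-\frac{U_\alpha(1-2v)}{4z}+\frac h{16z^2}\Big](\alpha')\,d\alpha' .
\]
This is a contraction in a small ball of $L^\infty$, and $v=U/(4z)+O(z^{-2})$. The corresponding solution decays at $+\infty$, so it is a multiple of $\Psi_+$. Together with the same argument on the left, this gives $m_\pm=z-U/2+O(1/z)$.

Now \eqref{G} is the Herglotz representation. Formula \eqref{inf} holds at $t=0$, and it persists because $\partial_t\log\varphi_\pm=\pm m_\pm$ and $q_t=U$. Formula \eqref{dens} follows from \eqref{flux}. The $\lambda_j$ are simple because the poles of $G$ are simple for every $x$. By \eqref{thr} they do not accumulate at $a$.
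\end{proof}

We call the $\lambda_j$ eigenvalues and define real constants $\beta_j\neq0$ by $\Psi_+(\lambda_j)=\beta_j\Psi_-(\lambda_j)$. Logarithms and arguments in $\C_+$ are fixed by \eqref{inf} and by $\log W(\infty)=0$.

\subsection{Behavior at the origin}

The point $z=0$ corresponds to $k=\infty$. Under Assumption 1 the Jost solutions need not have an asymptotic expansion there. The next lemma takes its place.

\begin{lem}\label{lem:zero}
Put $M(s)=|s|^{1/2}|\arg W(s)|$ for $s<0$, and $M(s)=s^{1/2}\big(1+|\log s|+|\log|W(s)||\big)$ for $s>0$. Then $M\in L^1(-b/2,b/2)$. For all $(\alpha,t)$ and all $z\in\C_+$ with $|z|<b/2$,
\begin{equation}\label{rep}
\log\frac{\varphi_+}{\varphi_-}=\kappa_b(z)\Big(H(z)+\int_{-b/2}^{b/2}\frac{f(s)\,ds}{s-z}\Big).
\end{equation}
Here $H$ is analytic in the disc $|z|<b/2$ and real on $\R$, the density $f$ is real, and $|f|\le CM$ with $C$ independent of $(\alpha,t)$.
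\end{lem}

\begin{proof}
\emph{Bounds on the real line.} For $s<0$, the number of zeros of $\varphi_\pm$ or $W$ in $(-\infty,s)$ is $-1/\pi$ times its argument at $s$. The function $G$ is negative to the left of the support of $\mu$ and decreases between its poles. So it has no more zeros than poles in $(-\infty,s)$. This gives the first of the bounds
\begin{equation}\label{dom}
\begin{aligned}
&|\arg\varphi_+|+|\arg\varphi_-|\le|\arg W|&&(s<0),\\
&k_a|\varphi_+/\varphi_-|+k_b|\varphi_-/\varphi_+|\le|W|&&(0<s<b).
\end{aligned}
\end{equation}
The second is $|\Im G|\le|G|$ combined with \eqref{dens}.

\emph{Equal limits.} Consider, at $t=0$, a datum with the same limit $r>0$ at both ends. Formulas \eqref{G}, \eqref{dens} and \eqref{dom} remain valid. Put $A=W/(2\kappa_r)$ and $\Theta=z\kappa_r\log A$. We claim that $\Im\Theta\ge0$ in $\C_+$.

On $(0,r)$ we have $\Im\Theta=sk_r\log|A|\ge0$ by \eqref{dom}. Off $[0,r]$, counting zeros gives $s\arg A(s)\ge0$, so again $\Im\Theta\ge0$. Also, $\Theta$ is bounded at $\infty$.

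Suppose first that $U=r$ for $|x|\ge R$, and that $U''=U$ between the nodes of a finite grid in $[-R,R]$. Then $\e^{2R\kappa_r}W$ is a polynomial in $\kappa_r$ and $1/z$. So $\Im\Theta$ is bounded, and the claim follows from the maximum principle. Such data approximate any datum in the norm of $L^1\cap H^1$, and then $A$ converges locally uniformly off $[0,r]$. This proves the claim. The imaginary part of a Herglotz function is locally integrable on $\R$, so $M$ is integrable for equal limits.

\emph{Integrability of $M$.} Let $U^R=b+\varsigma(x-R)(U(x,0)-b)$, where $\varsigma$ is smooth, $\varsigma=0$ for $x\le-1$ and $\varsigma=1$ for $x\ge0$. This datum has equal limits, and $\varphi_+^R=\varphi_+$ for $x\ge R$ at $t=0$. Take $R=0$ and $x=t=0$. We use \eqref{dom} for $U^R$, the identity $\varphi_+^2=(\varphi_+/\varphi_-^R)\,zW^RG^R$, and the local integrability of $\log|G^R|$. They show that $|s|^{1/2}\arg\varphi_+$ is integrable on $(-b/2,0)$ and $s^{1/2}\log|\varphi_+|$ on $(0,b/2)$. The same holds for $\varphi_-$, and hence for $W=\varphi_+\varphi_-/(zG)$.

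\emph{Growth.} At $x=R-1$ we have $\varphi^R_-=\e^{\kappa_bx}$. Hence, near $z=0$,
\[
\log\varphi_+^R(R-1)=\Theta^R/(z\kappa_b)+O(1/\Im z).
\]
Move from $R-1$ to $R$ with the datum $U^R$, then to $(\alpha,0)$ with the datum $U$, and then to $(\alpha,t)$. Along this path $\partial_x\log\varphi_+=(U_x-2m_+)/(4z)$ and $\partial_t\log\varphi_+=m_+$. Herglotz functions are $O(1/\Im z)$ near $0$, so $\log\varphi_+(\alpha,t)=O((\Im z)^{-2})$.

The system for $(\varphi,z\psi)$ has coefficients of $L^1$ norm $O(1/|z|)$ on the path. By Gronwall's lemma, $\log|\varphi_+(iy)|$ changes along it by $O(1/y)$. The mass of a Herglotz function at $0$ is at most its imaginary part at $i$. Therefore
\[
\limsup_{y\to0}\,y^{3/2}\big|\log|\varphi_+(\alpha,t;iy)|\big|\le C\Im\Theta^R(i).
\]
The right side tends to $0$ as $R\to\infty$, because $A^R\to1$. The same applies to $\varphi_-$.

\emph{Conclusion.} Put $f=\pi^{-1}\Im\big(\kappa_b^{-1}\log(\varphi_+/\varphi_-)\big)$, and define $H$ by \eqref{rep}. Then $|f|\le CM$ by \eqref{dom}. By reflection, $H$ is analytic in the punctured disc. It is tempered, so it has at most a pole at $0$. The Cauchy integral is $o(1/y)$ at $z=iy$, hence $\Re(\kappa_bH)(iy)=o(y^{-3/2})$. The Laurent coefficients of $H$ are real, and $\arg\kappa_b(iy)\to\pi/4$. This excludes a pole.
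\end{proof}

\section{Phase functions}

To each $(x,t)$ with $t\ne0$ we attach a set $E$ with $[0,b]\subset E\subset[0,a]$, and a phase function $g(z)$. The set $E$ and the quotient $g/t$ depend only on $\zeta$ and on the sign of $t$. The square roots $w$ below are positive for large positive $z$.

\subsection{One-band phase functions}

For $r\in[b,a]$ put $E=[0,r]$, $w=\sqrt{z(z-r)}$, and
\begin{equation}\label{g0}
g=t\,\kappa_r(z)(\zeta-r-2z),\qquad g'=-\frac{tr}{4zw}\Big(r-2z+\frac{4z^2}r-\zeta\Big).
\end{equation}
For $t>0$ we take $r=a$ if $\zeta\le\zeta_-$, and $r=b$ if $\zeta\ge\zeta_+$. For $t<0$, $r$ is the point of $[b,a]$ nearest to $\zeta/3$.

The number $\zeta_-$ is the minimum of $a-2s+4s^2/a$ on $[b,a]$. Also $r-2s+4s^2/r\le3r$ on $[0,r]$. So in all these cases $\Im g'\ge0$ on $(b,r)$, and $g>0$ on $(r,a)$.

\subsection{Middle phase functions}

Let $t>0$ and $r_*<r_2<a$. For $b\le r<r_2$, let $\bar s(r,r_2)$ be the barycenter of the weight $\sqrt{(s-r)(r_2-s)/(s^3(a-s))}$ on $(r,r_2)$. It increases with $r$, because raising $r$ multiplies the weight by a nondecreasing function of $s$. Hence
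\[
r_1=\min\{r\in[b,r_2):\ r+r_2+2\bar s(r,r_2)\ge a\}
\]
is a continuous function of $r_2$. We have $r_1=b$ for $r_2$ near $a$, and $r_1\to r_*$ as $r_2\to r_*$. Put
\[
E=[0,r_1]\cup[r_2,a],\qquad w=\sqrt{z(z-r_1)(z-r_2)(z-a)},
\]
\begin{equation}\label{g1}
g=-t\int_a^z\frac{(s-r_2)K(s)}{s\,w(s)}\,ds,\qquad K(s)=s^2-\frac{a+r_1-r_2}2\,s+K_0 .
\end{equation}
The constant $K_0$ is chosen so that the integral over the gap $(r_1,r_2)$ vanishes. The integrand is $1+O(s^{-2})$ at infinity. So $g/t=-z+\zeta/2+O(1/z)$ for some number $\zeta=\zeta(r_2)$.

The polynomial $K$ changes sign in the gap. Integrate the identity $K(s)-K(r_1)=(s-r_1)\big(s+\frac{r_1+r_2-a}2\big)$ over the gap against $(r_2-s)/(s|w|)$. This shows that $-K(r_1)$ is a positive multiple of $r_1+r_2+2\bar s-a$. Hence the second zero of $K$ is at most $r_1$, and it equals $r_1$ if $r_1>b$. It follows that $\Re g>0$ in the gap and $\Im g'\ge0$ on $E\cap(b,a)$.

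In the notation of \cite{M16}, $r_2=\omega/(1-4d_0^2)$ and $r_1=\omega/(1-4d_1^2)$. The genus-two sector is the one where $r_1>b$.

\subsection{Solvability and properties}

\begin{lem}\label{lem:g}
The map $r_2\mapsto\zeta$ is a homeomorphism of $(r_*,a)$ onto $(\zeta_-,\zeta_+)$. Thus $g$ is defined for all $x$ and all $t\ne0$, and it depends continuously on $\zeta$. It has the following properties.
\begin{enumerate}
\item[(a)] $g=-tz+x/2+O(1/z)$. The function $g/\kappa_b$ is analytic in $|z|<b$ and real on $(-b,b)$.
\item[(b)] $\Re g=0$ on $E\setminus\{0\}$, $\Re g>0$ on $(b,a)\setminus E$, and $g$ is real outside the convex hull of $E$. The measure $d\sigma=\pi^{-1}\Im g'(s)\,ds$ on $(b,a)$ is nonnegative, and $\Im g(s)=-\pi\sigma((s,a))$ for $b\le s\le a$.
\item[(c)] $z^3(z-a)(z-b)g'(z)^2$ is a polynomial of degree five.
\item[(d)] For real $\lambda\notin[0,a]$ there is a number $v(\lambda)$ such that $g(\lambda)/t$ has the sign of $\zeta-v(\lambda)$. For each sign of $t$, the function $v$ is continuous and injective. If $t>0$, then $v(\lambda)>\zeta_+$ for $\lambda>a$, and $v(\lambda)<\zeta_+$ for $\lambda<0$.
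\end{enumerate}
\end{lem}

\begin{proof}
Properties (b) and (c) follow from the construction. Near $0$, $g$ is a constant plus an odd function of $\sqrt{-z}$ with at most a simple pole. The constant vanishes, since $g$ is real for $z<0$ and imaginary for $z>0$. This gives (a).

As $r_2\to r_*$, the derivative of \eqref{g1} tends to that of \eqref{g0} with $r=a$ and with a zero at $r_*$. So $\zeta\to\zeta_-$. As $r_2\to a$, the function \eqref{g1} tends to \eqref{g0} with $r=b$ and $g(a)=0$. So $\zeta\to\zeta_+$.

Let $t>0$, and extend $\mathcal V=\Re g/t$ evenly across $\R$. It is harmonic off $E$, superharmonic off $[0,b]$, and nonnegative on $(0,a]$. At $0$ it equals $\xi\Re\kappa_b+o(1)$ for a real $\xi$. Let $\tilde{\mathcal V}$ be a second such function, with $\tilde\xi\le\xi$. Then $(\tilde{\mathcal V}-\mathcal V)^+$ is bounded and subharmonic in $\C\setminus\{0\}$, and it vanishes on $(0,b)$. Hence it is zero.

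Thus $\mathcal V-\tilde{\mathcal V}$ is nonnegative and harmonic off $[0,a]$, with value $(\zeta-\tilde\zeta)/2$ at $\infty$. It is either zero or strictly positive there. So $\zeta$ determines $r_2$, which proves the first assertion. Moreover, $g(\lambda)/t$ increases strictly with $\zeta$ from $-\infty$ to $+\infty$, and this defines a continuous $v$.

In the middle zone $-g/\kappa_b$ is a Herglotz function that is real off $(b,a)$, by (a) and (b). So $g$ has at most one negative zero, while $g<0$ on $(a,\infty)$. The rest of (d) is read off from \eqref{g0}. In particular, for $t<0$ we have $v(\lambda)=b+2\lambda$ if $\lambda<0$, and $v(\lambda)=a+2\lambda$ if $\lambda>a$.
\end{proof}

\subsection{The asymptotic profile}\label{sec:profile}

Fix the sign of $t$. By (d), we can choose disjoint bounded open intervals $I_j\ni v(\lambda_j)$ whose closures, for $t>0$, avoid $\zeta_+$. Any such choice will do.

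Put $\n_j=\frac12$ if $\zeta\in I_j$. Otherwise put $\n_j=1$ if $g(\lambda_j)<0$, and $\n_j=0$ if $g(\lambda_j)>0$. Define
\[
\n(s)=\sum_{\lambda_j>s}\n_j\quad(s>\max E),\qquad \n(s)=-\sum_{\lambda_j<s}\n_j\quad(s<0),
\]
and $\n(s)=\frac12$ in the gap. The Wronskian enters the phases through the compactly supported function
\begin{equation}\label{chi}
\chi(s)=\begin{cases}
\log\big(|W|/2k_a\big),&s\in E,\ \Im g'(s)>0,\\
\log\big(2k_b/|W|\big),&s\in E,\ \Im g'(s)<0,\\
i\big(2\pi\n(s)-\arg W(s)\big),&s\in\R\setminus E .
\end{cases}
\end{equation}

In the two-band case let $\Omega_0=z/w$ and
\[
V=a+r_1+r_2,\qquad L=2\int_{r_1}^{r_2}|\Omega_0|\,ds,\qquad N=\sigma((r_2,a)).
\]
Cauchy's theorem for $g\Omega_0=-t+(x-Vt)/(2z)+O(z^{-2})$ gives $NL=Vt-x$. Define
\begin{equation}\label{X}
\Delta(\zeta)=\frac1\pi\Im\int_\R\chi\,\Omega_0\,ds,\qquad X=NL+\Delta+S(N)/\varkappa .
\end{equation}

If $\zeta\in I_j$, write $\lambda=\lambda_j$, and let $r_0$ be the endpoint of $E$ nearest to $\lambda$. Let $\Omega_\lambda=zp(z)/((z-\lambda)w)$ have residue $1$ at $\lambda$. Here $p$ is constant in the one-band case. In the two-band case $p$ is linear and $\int_{r_1}^{r_2}\Omega_\lambda\,ds=0$. Define
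\begin{equation}\label{Y}
Y=\frac1\pi\Im\ \mathrm{p.v.}\!\int_\R\chi\,\Omega_\lambda\,ds-\log|\beta_j|-2g(\lambda).
\end{equation}
Both integrals converge, by Lemma \ref{lem:zero} and because $\chi$ is constant near $\lambda$.

\medskip\noindent\textbf{Definition of $\Uas$.} In the two-band case with $\zeta\in I_j$, put
\begin{equation}\label{Uas}
\Uas=V-2\gamma+2(\lambda-\gamma').
\end{equation}
The point $\gamma\in[r_1,r_2]$, the point $\gamma'\ne\lambda$ of the segment joining $r_0$ and $\lambda$, and the signs $\epsilon,\epsilon'$ solve
\begin{align}
\epsilon\int_{r_1}^\gamma\Omega_0\,ds+\epsilon'\int_{r_0}^{\gamma'}\Omega_0\,ds&\equiv X\pmod L,\label{J1}\\
\epsilon\int_{r_1}^\gamma\Omega_\lambda\,ds+\epsilon'\int_{r_0}^{\gamma'}\Omega_\lambda\,ds&=Y.\label{J2}
\end{align}
If $\zeta$ lies in no $I_j$, omit \eqref{J2} and all terms with $\lambda$ or $\gamma'$. In the one-band case, omit \eqref{J1} and the first term of \eqref{J2}, and replace $V-2\gamma$ by $r$.

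\medskip
With two bands and no eigenvalue, $\Uas=V-2\gamma$ is the periodic wave $\mathcal U(X)$ of the Introduction. Its derivative has modulus $2|w(\gamma)|/\gamma$, which is bounded uniformly in $\zeta$. With one band and an eigenvalue, $\Uas$ is a smooth soliton if $\lambda>a$, and a cuspon if $\lambda<0$.

\begin{lem}\label{lem:jacobi}
The points $\gamma,\gamma'$ exist, are unique, and depend continuously on $X$, $Y$ and the endpoints of $E$. If $Y\to\pm\infty$, then $\gamma'\to\lambda$, and for $\lambda<0$ eventually $\epsilon'=\mp1$.
\end{lem}

\begin{proof}
Only the full system needs an argument. There $\lambda<0=r_0$. The second term of \eqref{J1}, call it $X'$, parametrizes $(\gamma',\epsilon')$ by a bounded open interval. Then \eqref{J1} determines $(\gamma,\epsilon)$.

The left side of \eqref{J2} has $X'$-derivative $(\Omega_\lambda/\Omega_0)(\gamma')-(\Omega_\lambda/\Omega_0)(\gamma)$. This never vanishes, since $\Omega_\lambda/\Omega_0$ is a nonconstant M\"obius map. The first term of \eqref{J2} is bounded, and the second tends to $-\epsilon'\infty$ as $\gamma'\to\lambda$.
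\end{proof}

\section{Reduction to a model problem}

In $\C_+$ put
\[
F_\pm=\varphi_\pm\e^{\pm g},\qquad\Phi=\frac{F_-}{zW},\qquad\ell=\log\frac{F_+}{F_-}.
\]
Then $G=F_+\Phi$, $F_\pm(\infty)=1$ and $\ell(\infty)=0$. By Lemma \ref{lem:g}(a), $\ell$ also has the form \eqref{rep}, and from now on $H$ refers to $\ell$. All constants in this section are independent of $(\alpha,t)$.

\medskip\noindent\textbf{Step 1. Relations on the spectrum.}
By \eqref{scat},
\begin{align}
\overline{F_+}&=c_+\e^{-2g}F_++2isk_b\Phi&&\text{on }(0,b),\label{j1}\\
\overline\Phi&=c_-\e^{2g}\Phi+2\pi i\rho F_+&&\text{on }E\cap(0,a).\label{j2}
\end{align}
On $(b,a)$ we have $\Im(\varphi_-/(sW))=-\pi\rho\varphi_+$. Since $\mu$ has mass one,
\begin{equation}\label{L2}
\int_0^a|\varphi_+|^2\rho\,ds+\int_0^b\frac{k_b|\varphi_-|^2}{\pi s|W|^2}\,ds\le1 .
\end{equation}

\medskip\noindent\textbf{Step 2. A comparison function.}

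\begin{lem}\label{lem:T}
There is a function $T$ such that $\log T$ is the Cauchy integral of a uniformly bounded real function on $[0,a]$, $T\e^{-g}$ is real on $(b,a)$, and $|T|\le C_\varepsilon$ for $|z|\ge\varepsilon$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:g}(c), on $E\cap(b,a)$ the measure $\sigma$ is comparable to $|p|^{1/2}$ times the arcsine measure of $[b,a]$, where $\deg p=5$. Norms on polynomials of bounded degree are equivalent. Hence, for intervals $J'\subset J\subset E\cap[b,a]$,
\begin{equation}\label{doub}
C^{-1}(|J'|/|J|)^{7/2}\le\sigma(J')/\sigma(J)\le C(|J'|/|J|)^{1/2}.
\end{equation}
Cut each of the at most two components of $E\cap(b,a)$ into consecutive intervals $J_j$ of mass one and at most one interval of smaller mass. Let $s_1,\dots,s_m$ be all their barycenters. Put
\[
T(z)=z^{\sigma((b,a))-m}\exp\sum_jD_j(z),\qquad D_j(z)=\log(z-s_j)-\int_{J_j}\log(z-s)\,d\sigma(s).
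\]
Then $T(\infty)=1$, and $\arg T$ is uniformly bounded and vanishes on $\R\setminus[0,a]$. On $(b,a)$ we have $\arg T-\Im g\in\pi\Z$. It remains to bound $\sum\Re D_j$ from above on bounded sets.

The upper bound in \eqref{doub} gives $\Re D_j\le C$ for every $j$. For an interval of mass one, Taylor expansion at $s_j$ improves this to
\[
\Re D_j\le C|J_j|^2/(|J_j|+\operatorname{dist}(z,J_j))^2 .
\]
In a given component, let $s^*\in J_i$ be the point nearest to $z$. Let $J_j^*$ be the convex hull of $s^*$ and $J_j$, so that $\Re D_j\le C|J_j|^2/|J_j^*|^2$. Consider the $j$ on one side of $i$ with $2^l\le|j-i|<2^{l+1}$. By \eqref{doub}, their lengths $|J_j^*|$ are comparable, and $|J_j|/|J_j^*|\le C2^{-2l/7}$. So $\sum|J_j|/|J_j^*|\le C$ over this block, and the block contributes at most $C2^{-2l/7}$. These bounds are summable in $l$.
\end{proof}

\medskip\noindent\textbf{Step 3. A priori bounds.}

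\begin{lem}\label{lem:apriori}
\begin{enumerate}
\item[(a)] $H$ is uniformly bounded in $|z|\le b/8$.
\item[(b)] $F_\pm$ and $\Phi$ are tempered on bounded sets away from $0$. The $F_\pm$ are analytic and locally uniformly bounded in $\overline\C\setminus[0,a]$.
\item[(c)] For each compact interval $J\not\ni0$ and each $p<\infty$, the norms $\|\ell(\cdot+iy)\|_{L^p(J)}$, $0<y<1$, are uniformly bounded.
\end{enumerate}
\end{lem}

\begin{proof}
In the two-band case let $\vartheta$ be the fractional part of $N$, and put $\Pi=z^{-1}(z-r_1)^{1-\vartheta}(z-r_2)^\vartheta$. In the one-band case put $\Pi=1$. For small $\varepsilon>0$ let
\[
Z_1=\Pi F_+,\qquad Z_2=zT\Phi\prod_{|\lambda_j|\ge\varepsilon/2}(1-\lambda_j/z).
\]
Both equal $1$ at $\infty$. In $|z|>\varepsilon/2$ they are continuous up to $\R$, apart from a possible singularity $O(|z-a|^{-1/2})$, and they are real off $[0,a]$.

The function $Z_1$ is real off $E$, and $|Z_1|\le C_\varepsilon|\varphi_+|$ on $E$. On $(b,a)$ the function $T\e^{-g}$ is real and bounded, so $|\Im Z_2|\le C_\varepsilon\rho|\varphi_+|$. On $(\varepsilon/2,b)$ we have $|Z_2|\le C_\varepsilon|\varphi_-/W|$. The functions $\rho$, $1/\rho$ and $1/k_b$ are integrable on the relevant intervals. Hence \eqref{L2} gives, for $Z=Z_1$ and $Z=Z_2$,
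\begin{equation}\label{split}
Z=Z^0+\frac1\pi\int_{\varepsilon/2}^a\frac{\Im Z(s)\,ds}{s-z},\qquad\int_{\varepsilon/2}^a|\Im Z|\,ds\le C_\varepsilon,
\end{equation}
where $Z^0$ is analytic in $\varepsilon/2<|z|\le\infty$. Let $\langle\cdot\rangle_R$ denote the mean over $|z|=R$. Since $\log^+|Z^0|$ is subharmonic,
\begin{equation}\label{mean}
\langle\log^+|Z|\rangle_R\le\langle\log^+|Z|\rangle_\varepsilon+C_\varepsilon,\qquad\varepsilon\le R\le\infty .
\end{equation}
The same holds for $Z\cosh(\eta\kappa_a)$, uniformly in $\eta\in\R$. Indeed, the extra factor is analytic for $z\ne0$, real on $\R$, and bounded by $1$ on $(0,a]$.

Put $\mathcal H=\Re(\kappa_bH)$. We have $F_+^2=\e^\ell zWG$ and $(z\Phi)^2=\e^{-\ell}zG/W$. The logarithms of $zG$, $T$ and $\Pi$ are Cauchy integrals of uniformly bounded functions on a fixed interval. So, on each fixed circle of radius less than $b/2$,
\begin{equation}\label{circ}
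\log|Z_1|=\mathcal H/2+O(1),\qquad\log|Z_2|=-\mathcal H/2+O(1)\qquad\text{in }L^1 .
\end{equation}
With \eqref{mean}, this gives $\langle|\mathcal H|\rangle_{b/4}\le\langle|\mathcal H|\rangle_\varepsilon+C_\varepsilon$.

Write $H=H_0+H_1$ with $H_0=H(0)$, and put $\mathcal H_1=\Re(\kappa_bH_1)$. The function $\kappa_bH_1$ is odd and analytic in the variable $\sqrt{-z}$. By the Schwarz formula,
\[
|\kappa_bH_1|\le C|z|^{1/2}\langle|\mathcal H_1|\rangle_{b/4},\qquad|z|\le b/8 .
\]
Choose $\varepsilon$ so that this implies $\langle|\mathcal H_1|\rangle_\varepsilon\le\frac12\langle|\mathcal H_1|\rangle_{b/4}$. We obtain $\langle|\mathcal H_1|\rangle_{b/4}\le C(1+|H_0|)$, and therefore
\begin{equation}\label{H1}
|H_1(z)|\le C(1+|H_0|)|z|,\qquad|z|\le b/8 .
\end{equation}

Near $0$ in $\C_+$, both $\Re\kappa_a$ and $\Re\kappa_b$ are comparable to $|z|^{-1/2}\sin(\frac12\arg z)$. Since $H_1$ is real on $\R$, \eqref{H1} gives $|\mathcal H_1|\le C(1+|H_0|)|z|\Re\kappa_b$ there. So there are a fixed small circle and a fixed $c_0>0$ such that $\mathcal H/H_0\ge2c_0\Re\kappa_a$ on this circle whenever $|H_0|\ge1$.

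Now take $\varepsilon$ to be the radius of this circle. Apply \eqref{mean} with $R=\infty$ to $Z_1\cosh(c_0H_0\kappa_a)$ if $H_0\le-1$, and to $Z_2\cosh(c_0H_0\kappa_a)$ if $H_0\ge1$. By \eqref{circ} the right side is bounded. Hence $\cosh(c_0H_0/2)\le C$, which proves (a).

By (a) and \eqref{circ}, for every small $\varepsilon$ the function $Z^0$ in \eqref{split} is uniformly bounded in $|z|\ge2\varepsilon$. This gives (b).

Kolmogorov's inequality and \eqref{split} bound $\int_J|Z(s+iy)|^{1/2}ds$. So $\log^+|F_\pm|$ are bounded in every $L^p(J+iy)$. The sum $\log|F_+|+\log|F_-|=\log|zWG|$ is bounded there too, and hence so is $\Re\ell$. As $\ell(\infty)=0$, the function $\ell$ is also bounded on compact subsets of $\C_+$. The local form of the M.~Riesz theorem now gives (c).
\end{proof}

\medskip\noindent\textbf{Step 4. The limit on the bands.}
To prove \eqref{claim}, it suffices to show that every sequence of points $(\alpha,t)$ with $t\to\pm\infty$ has a subsequence along which $U-\Uas\to0$. We suppress the index and mark limits by the superscript $\infty$.

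Pass to a subsequence along which the following converge: $\zeta$ and each $g(\lambda_j)$ in $[-\infty,\infty]$, the endpoints of $E$, the number $\vartheta$, the measure $\mu$, and the functions $F_\pm$, $\Phi$, $\ell$. Then $U\to2\int s\,d\mu^\infty$. The function $\ell^\infty$ satisfies Lemma \ref{lem:apriori}(c). It also has the form \eqref{rep} near $0$, because $H$ is bounded and $|f|\le CM$.

Remove from $E^\infty$ the points $0$ and $b$, the limits of the endpoints, and the finitely many zeros of the limit of $g'/(|t|+|x|)$. Let $J$ be a compact interval in what remains. By \eqref{L2}, $F_+$ is bounded in $L^2(J)$. So is $\Phi$ if $J\subset(0,b)$.

Suppose that $\Im g'>0$ on $J$. Then $\Re g\le-C^{-1}|t|\Im z$ in a rectangle above $J$. So the tempered family $\e^{2g}\Phi$ tends to zero there, and its boundary values tend to zero as distributions. The same is true of $c_-\e^{2g}\Phi$: on $(b,a)$ we have $c_-=1$, and on $(0,b)$ the convergence is weak in $L^2$. Thus \eqref{j2} gives
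\[
\overline{\Phi^\infty}=2\pi i\rho F_+^\infty\quad\text{a.e.\ on }J .
\]
If $\Im g'<0$ on $J$, then $J\subset(0,b)$, and \eqref{j1} gives $\overline{F_+^\infty}=2isk_b\Phi^\infty$ in the same way. In both cases
\begin{equation}\label{band}
\Re G^\infty=0,\qquad\Re\ell^\infty=\lim\chi\qquad\text{a.e.\ on }E^\infty .
\end{equation}

\medskip\noindent\textbf{Step 5. The limit off the bands.}
Let $J\subset(b,\infty)\setminus E^\infty$ be a compact interval without eigenvalues. On $J$ the function $\Im g$ is eventually a constant $\theta$. The function $\e^{-i\theta}F_+$ is analytic across $J$ and tempered, hence bounded. The imaginary part of $\e^{i\theta}\Phi$ is $O(\rho\,\e^{-2\Re g})$ for $s<a$, and zero for $s>a$. By Lemma \ref{lem:g}(b) it tends to zero in $L^1(J)$. Subtracting its Cauchy integral, we see that $\Phi^\infty$ continues analytically across $J$.

Together with Lemma \ref{lem:apriori}(b), this shows that $F_+^\infty$ and $\Phi^\infty$ continue across $\R\setminus E^\infty$. The only possible singularities are simple poles of $\Phi^\infty$ at the $\lambda_j$. There
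\begin{equation}\label{eig}
F_+(\lambda_j)=\beta_j\e^{2g(\lambda_j)}F_-(\lambda_j).
\end{equation}
If $g(\lambda_j)\to-\infty$, then $F_+^\infty(\lambda_j)=0$, and we put $\n_j^*=1$. If $g(\lambda_j)\to+\infty$, then $\Phi^\infty$ is regular at $\lambda_j$, and we put $\n_j^*=0$. In both cases $G^\infty$ is regular at $\lambda_j$.

By Lemma \ref{lem:g}(d), the limit of $g(\lambda_j)$ is finite for at most one eigenvalue $\lambda$. We call it \emph{active} and give it the weight $\n_j^*=\frac12$. The numbers $F^\infty_\pm(\lambda)$ are nonzero. Otherwise both would vanish by \eqref{eig}, and $G^\infty$ would have a zero outside the convex hull of the support of $\mu^\infty$. So $\lambda$ is a pole of $G^\infty$, and
\begin{equation}\label{act}
\Re\ell^\infty(\lambda)=\log|\beta_j|+2\lim g(\lambda).
\end{equation}

Finally, $G^\infty=F^\infty_+\Phi^\infty$. So on $\R\setminus E^\infty$, apart from one zero at each $\lambda_j$ with $\n_j^*=1$, the function $F_+^\infty$ can only have simple zeros at the zeros of $G^\infty$.

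\medskip\noindent\textbf{Step 6. The model problem.}
In this step we exclude sequences with $t>0$, $\zeta<\zeta_+$ and $\zeta\to\zeta_+$. Then $E^\infty$ consists of one or two intervals, and we use its $w$, $\Omega_0$, $\Omega_\lambda$ and $L$.

By \eqref{band}, $\arg G^\infty=-\pi/2$ a.e.\ on $E^\infty$. Between the components of the support of $\mu^\infty$, the function $G^\infty$ is real and decreasing. The exponential Herglotz representation gives
\begin{equation}\label{Glim}
G^\infty=\frac{z-\gamma}{w(z)}\cdot\frac{z-\gamma'}{z-\lambda},
\end{equation}
with $\gamma$ and $\gamma'$ located as in \eqref{Uas}. The factor $z-\gamma$ is absent for one band. The second fraction is absent if no eigenvalue is active. Expansion at infinity shows that $\lim U$ has the form \eqref{Uas}.

To locate $\gamma$ and $\gamma'$, let $\chi^*$ be the function \eqref{chi} for $E^\infty$, the limiting signs of $\Im g'$, and the weights $\n_j^*$. Then $\Re(\ell^\infty-\chi^*)=0$ on $E^\infty$. Off $E^\infty$ we have
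\[
\Im\ell^\infty=2\arg F_+^\infty-\arg(zG^\infty)-\arg W,
\]
and in the gap $\arg F_+^\infty\in-\pi\vartheta^\infty+\pi\Z$. Step 5 and \eqref{Glim} therefore give, on $\R\setminus E^\infty$,
\begin{equation}\label{im}
\Im(\ell^\infty-\chi^*)=-2\pi(\vartheta^\infty+m)\one_{(r_1,r_2)}\pm\pi\one_{(r_1,\gamma)}\pm\pi\one_{J'} .
\end{equation}
Here $m\in\Z$, $J'$ is the interval between $r_0$ and $\gamma'$, and the two signs are independent.

Cauchy's theorem in $\C_+$ gives
\begin{equation}\label{abel}
\int_\R\Im(\ell^\infty\Omega_0)\,ds=0,\qquad\frac1\pi\,\mathrm{p.v.}\!\int_\R\Im(\ell^\infty\Omega_\lambda)\,ds=\Re\ell^\infty(\lambda),
\end{equation}
the first identity for two bands and the second for an active eigenvalue. The products are $O(z^{-2})$ at infinity. Lemma \ref{lem:apriori}(c) justifies the passage to the boundary away from $0$. Near $0$ the functions $\kappa_b\Omega_0$ and $\kappa_b\Omega_\lambda$ are analytic. So by \eqref{rep}, the imaginary part of the integral over a semicircle of radius $\varepsilon$ is $O(\int_{-\varepsilon}^\varepsilon M\,ds)$, which tends to zero.

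By \eqref{act} and \eqref{im}, the identities \eqref{abel} are exactly \eqref{J1} and \eqref{J2}. Their right sides are
\[
X^*=\vartheta^\infty L+\frac1\pi\Im\int_\R\chi^*\Omega_0\,ds
\]
and the number $Y^*$ obtained from \eqref{Y} with $\chi^*$ and $\lim g(\lambda)$.

It remains to compare this with the limit of $\Uas$. The integrals in \eqref{X} and \eqref{Y} pass to the limit for two reasons. Near $0$ the integrands are dominated by $CM$. Elsewhere $\chi$ has at most logarithmic singularities, and the $\Omega$'s converge locally in $L^{3/2}$ away from $\lambda$.

If the gap closes, this convergence still holds for $\Omega_\lambda$, since the zero of $p$ lies in the gap. Then the first term of \eqref{J2} tends to $0$, and $V-2\gamma\to a$, so $X$ plays no role. If the gap stays open, then $N\to\infty$ and $S(N)\to0$. Along a further subsequence, one of three cases occurs.

\begin{itemize}
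\item Either $\zeta$ lies in no $I_j$, or an eigenvalue is active. Then $\chi\to\chi^*$, and Lemma \ref{lem:jacobi} gives $\lim\Uas=\lim U$.
\item We have $\zeta\in I_j$ with $j\to\infty$. Then $\chi\to\chi^*$ and $\lambda_j\to0$. The terms with $\gamma'$ in \eqref{Uas} and \eqref{J1} tend to zero, and the conclusion is the same.
\item We have $\zeta\in I_j$ with $j$ fixed, and $g(\lambda_j)\to\mp\infty$. Then $Y\to\pm\infty$ and $\gamma'\to\lambda_j$. With an open gap, the second term of \eqref{J1} tends to $\pm\int_{\lambda_j}^0\Omega_0\,ds$. Moving it to the right side replaces $\n_j=\frac12$ by $\n_j^*$, and the conclusion is again the same.
\end{itemize}

We have proved the following.

\begin{teor}\label{bulk}
Let Assumption 1 hold, and let $\varepsilon>0$. As $t\to+\infty$, $U-\Uas\to0$ uniformly for $x/t\notin(\zeta_+-\varepsilon,\zeta_+)$. As $t\to-\infty$, $U-\Uas\to0$ uniformly for $x\in\R$.
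\end{teor}

\section{Asymptotics at the leading edge}

It remains to treat sequences with $t\to+\infty$ and $\delta=a-r_2\to0$. Then $r_1=b$ eventually. Steps 1--5 apply with $E^\infty=[0,b]\cup\{a\}$, and no eigenvalue is active. We must decide whether $\mu^\infty$ has an atom at $a$. For both values of $\nu$, formula \eqref{S} can be written as
\begin{equation}\label{Snu}
S(N)=\log\frac{\Gamma(N+\frac{1-\nu}2)\,\Gamma(N+\frac{1+\nu}2)}{2\pi(N/\e)^{2N}} .
\end{equation}
This function is bounded on $(0,\infty)$.

\medskip\noindent\textbf{Step 1. A local variable.}
Write $g'=-tB(z)\sqrt{(z-r_2)/(z-a)}$. The function $B$ converges near $a$, and $B(a)\to2\kappa_b(a)=\varkappa$. Fix a small disc $\mathbb D$ centered at $a$, away from $b$ and from the eigenvalues, in which $|B/\varkappa-1|<\frac1{10}$.

Let $\mathcal A_p\tau(z)=(z-p)^{-1}\int_p^z\tau$. On $H^\infty(\mathbb D)$ we have $\|\mathcal A_p\|\le1$ and $\|\mathcal A_a-\mathcal A_{r_2}\|=O(\delta)$. By contraction, the equation
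\[
\tau=2B\,(\mathcal A_a\tau/\mathcal A_{r_2}\tau)^{1/2}
\]
has a solution $\tau=2B+O(\delta)$. The function $\xi(z)=-\int_a^z\tau$ is univalent in $\mathbb D$ and real on $\R$, and $|\Im\xi|\asymp|\Im z|$. We keep the letters $\tau,\xi$ for their limits.

Put $y=t\xi(z)$. The equation for $\tau$ says that $dg=\frac12\sqrt{1-y(r_2)/y}\,dy$. Integration over $(r_2,a)$ gives $y(r_2)=4N$. Hence $N\asymp t\delta$, and
\[
g=g_N(y)-i\pi N,\qquad g_N(y)=\frac12\int_{4N}^y\sqrt{1-4N/y'}\,dy' .
\]
We also record that
\begin{equation}\label{L}
L=\frac2\varkappa\log\frac1\delta+O(1)=\frac2\varkappa\log\frac tN+O(1),\qquad\Lambda:=\log\frac t{N+1}\to\infty .
\end{equation}

\medskip\noindent\textbf{Step 2. Laguerre polynomials.}
Let $p_n$ be the monic orthogonal polynomials for $y^\nu\e^{-y}$ on $(0,\infty)$. Their squared norms are $h_n=n!\,\Gamma(n+1+\nu)$. For $|n-N|\le3$ and $|y|/(N+1)\to\infty$,
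\begin{equation}\label{lag}
p_n(y)\,\e^{-y/2+g_N(y)}=(N/\e)^Ny^{n-N}(1+o(1)).
\end{equation}

To see this, let $\varrho(v)\sim y$ be the large root of $\varrho=y-2v-v^2/\varrho$. The recurrence $p_{j+1}=(y-2j-1-\nu)p_j-j(j+\nu)p_{j-1}$ gives $p_{j+1}/p_j=\varrho(j)+O(1)$ by induction. Thus
\[
p_n=y^{n-N}\exp\Big(\int_0^N\log\varrho(v)\,dv\Big)(1+o(1)).
\]
The integral equals $y/2-g_N(y)+N\log(N/\e)$, as differentiation in $N$ shows.

Put $C_*=\rho_0(t\tau(a))^{-1-\nu}$ and $\tilde\rho(s)=C_*y^\nu t\tau(s)$. By \eqref{rho}, the ratio $\tilde\rho/\rho$ is bounded above and below for $s<a$ in $\mathbb D$, and it tends to $1$ as $s\to a$, uniformly along the sequence. Define
\[
P_n=\frac{p_n(y)\e^{-y/2}}{\sqrt{C_*h_n}},\qquad
Q_n=t\tau\sqrt{\frac{C_*}{h_n}}\;\e^{y/2}\int_0^\infty\frac{p_n(v)v^\nu\e^{-v}}{v-y}\,dv .
\]
Then $\Im Q_n=-\pi\tilde\rho P_n$ for $s<a$. By orthogonality,
\[
P_nQ_n=t\tau\int_0^\infty\frac{p_n(v)^2v^\nu\e^{-v}}{h_n(v-y)}\,dv .
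\]
The probability measure in this integral has mean $2n+1+\nu=o(t)$. So $P_nQ_n$ is tempered and tends to $\xi'/\xi$. For the same reason the measure $P_n^2\tilde\rho\,ds$, which has mass at most one, concentrates at $a$.

\medskip\noindent\textbf{Step 3. The atom at $a$.}
Put $R_n=\varphi_+/P_n$ and
\[
\mathcal Z_n=\frac{\varphi_-P_n}{zW}-\varphi_+Q_n=\frac G{R_n}-R_nP_nQ_n .
\]
Its imaginary part is $\pi\varphi_+P_n(\tilde\rho-\rho)$ for $s<a$, and zero for $s>a$. By \eqref{L2} and Step 2, it tends to zero in $L^1(\mathbb D\cap\R)$. Subtracting the Cauchy integral gives the following principle. If bounded multiples of $\mathcal Z_n$ are tempered away from $a$ and converge, then the limit is analytic in $\mathbb D$.

By \eqref{lag}, away from $a$,
\begin{equation}\label{Rn}
R_n=\varpi_n\,\e^{i\pi N}F_+\,\xi^{N-n}(1+o(1)),\qquad\varpi_n^2=C_*h_n(N/\e)^{-2N}t^{2(N-n)} .
\end{equation}
Let $d=N-n-\frac{1+\nu}2$. Stirling's formula gives $\varpi_n\asymp\e^{d\Lambda}$. If $d\to0$, it gives more precisely
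\begin{equation}\label{varpi}
\varpi_n^2=2\pi\rho_0\,\tau(a)^{-1-\nu}\,\e^{S(N)+2d\Lambda}(1+o(1)).
\end{equation}

Along a subsequence, $\Lambda\operatorname{dist}(N-\frac{1+\nu}2,\Z)$ either tends to infinity (Case A) or is bounded (Case B). In Case A take $n=\lceil N-\frac{1+\nu}2\rceil$. In Case B take the integer $n$ nearest to $N-\frac{1+\nu}2$. In both cases $n\ge0$. We may assume that $d$ converges and that $\varpi_n\to\varpi$, with $\varpi=0$ in Case A and $0<\varpi<\infty$ in Case B. We may also assume that either $n=0$ throughout, or $\varpi_{n-1}\to\infty$.

By \eqref{Rn}, $R_n/\varpi_n$ converges to a function $R$ analytic in $\mathbb D\setminus\{a\}$. It is analytic at $a$ as well. For $n=0$ this is clear. For $n\ge1$, apply the principle to $\mathcal Z_{n-1}/\varpi_{n-1}\to-R\xi'$.

Now apply the principle to $\varpi_n\mathcal Z_n\to G^\infty/R-\varpi^2R\,\xi'/\xi$. It shows that
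\begin{equation}\label{pole}
G^\infty=\varpi^2R^2\,\xi'/\xi+R\cdot(\text{a function analytic in }\mathbb D).
\end{equation}
If $R(a)=0$, then $\mu^\infty$ is carried by $[0,b]$ and $G^\infty(a)=0$, which is impossible. So $\mu^\infty$ has an atom at $a$ exactly in Case B.

\medskip\noindent\textbf{Step 4. Comparison with $\Uas$.}
On $(r_2,a)$ we have $\Omega_0=-i|\Omega_0|$, and $\frac1\pi\int_{r_2}^a|\Omega_0|\,ds=\varkappa^{-1}+O(\delta)$.

\emph{Case A.} By \eqref{band} and \eqref{pole}, $G^\infty=(z(z-b))^{-1/2}$. So $U\to b$.

In the integral for $\Delta$, the part outside $\mathbb D$ is bounded. Inside $\mathbb D$ we may add $\log W$ to $\chi$ with an error $O(1)$, by Cauchy's theorem in the half-disc. On $(r_2,a)$, the real part of $\chi+\log W$ is $-\log(2\pi s\rho)=-\nu\log(a-s)+O(1)$. Its imaginary part is $\pi$ in the gap, and a fixed multiple of $2\pi$ for $s>a$. The integral of $|\Omega_0|$ over each of these last two parts of $\mathbb D\cap\R$ is $L/2+O(1)$. By \eqref{L},
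\begin{equation}\label{Xedge}
\Delta\equiv-\tfrac{1+\nu}2L+O(1),\qquad X\equiv dL+O(1)\pmod L .
\end{equation}
Since $L\ge2\Lambda/\varkappa-C$, we get $\operatorname{dist}(X,L\Z)\to\infty$. This forces $\gamma\to a$, and so $\Uas\to b$.

\emph{Case B.} Here $d\to0$. For some $\gamma^\infty\in[b,a)$,
\[
G^\infty=\frac{z-\gamma^\infty}{(z-a)\sqrt{z(z-b)}},\qquad U\to2a+b-2\gamma^\infty .
\]
Apply the first identity in \eqref{abel} to the fixed function $\ell^\infty$, with the $\Omega_0$ of the current point of the sequence. Outside $(b,a)$, the difference $\ell^\infty-\chi$ contributes $o(1)$, by Steps 4 and 5 of Section 4. In the gap we have, as in \eqref{im},
\[
\Im(\ell^\infty-\chi)=-2\pi(N-d+m)\pm\pi\one_{(b,\gamma^\infty)},\qquad m\in\Z .
\]
By \eqref{Rn}, $|F_+^\infty|^2=|R|^2|\xi|^{-1-\nu}$. So \eqref{rho}, \eqref{pole} and \eqref{varpi} give, uniformly on $(r_2,a)$,
\[
\Re(\ell^\infty-\chi)=\log\frac{2\pi\rho|F_+^\infty|^2}{|G^\infty|}=-S(N)-2d\Lambda+o(1).
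\]
Adding these contributions, we find
\[
X\equiv\pm\int_b^{\gamma^\infty}\Omega_0\,ds+d\,(L-2\Lambda/\varkappa)+o(1)\pmod L .
\]
The middle term tends to zero by \eqref{L}, since $N$ is bounded away from $0$. As $\mathcal U'$ is bounded, $\Uas=\mathcal U(X)\to2a+b-2\gamma^\infty$.

In both cases $U-\Uas\to0$. Together with Theorem \ref{bulk}, this proves our main result.

\begin{teor}\label{main}
Let $c\neq0$ and $\omega(c+\omega)>0$, and let $u_0$ satisfy Assumption 1. Let $U$ be the conservative solution of \eqref{CH}, normalized as in Comment \ref{com:norm}, and let $\Uas$ be defined by \eqref{chi}--\eqref{J2}. Then
\[
\lim_{t\to\pm\infty}\ \sup_{x\in\R}\,|U(x,t)-\Uas(x,t)|=0 .
\]
In particular, for $c,\omega>0$ we have $u(x,t)=\Uas(x+\omega t,t)-\omega+o(1)$ as $t\to+\infty$, uniformly in $x\in\R$.
\end{teor}

\begin{com}
By \eqref{L} and \eqref{Xedge}, for each fixed $n\ge0$ the shock wave has a crest at
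\[
x=\zeta_+t-\frac{2n+1+\nu}{\varkappa}\log t+O(1).
\]
These crests are the CH counterpart of the asymptotic solitons of \cite{Kh}.
\end{com}

\begin{com}
Theorem \ref{main} fails if the weight in \eqref{moment} is replaced by $(1+|x|)^\theta$ with $\theta<1$. Fix $\nu\in(\frac12,1)$. Take the bounded datum with $U-U_{xx}=a-a(4\nu^2-1)/x^2$ for $x<-1$, and $U-U_{xx}=b$ for $x>-1$. It satisfies the weakened condition for every $\theta<1$. At $t=0$ we have $\varphi_+=\e^{-\kappa_bx}$ for $x\ge-1$. For $x\le-1$, in terms of the modified Bessel function,
\[
\varphi_-=\sqrt{2\kappa_a|x|/\pi}\;K_{\nu(z)}(\kappa_a|x|),\qquad\nu(z)^2=\tfrac14+\big(\nu^2-\tfrac14\big)a/z .
\]
Hence \eqref{thr} holds with this $\nu$, and $\varphi_-/W$ is bounded near $a$.

The moment at $-\infty$ was used only to describe $\varphi_-$ and $W$ at $z=a$, and the later arguments need only $|\nu|<1$. So \eqref{claim} holds for this datum with $S$ given by \eqref{Snu}. By strict log-convexity of $\Gamma$, the function \eqref{Snu} exceeds \eqref{S} at $N=\frac{1+\nu}2$. Formula \eqref{S} therefore misplaces the first crest by a distance that does not tend to zero.
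\end{com}

\end{document}
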